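\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\map}{\dashrightarrow}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\ord}{\operatorname{ord}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{condition}[thm]{Condition}
\newtheorem{say}[thm]{}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{notation}[thm]{Notation}

\begin{document}

\title[The real MMP along one component]{The Real Minimal Model Program\\ along One Connected Component}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

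\section{Introduction}

The minimal model program (MMP) over $\R$ leads from a smooth projective real 3-fold $X$ to a minimal model or a Mori fiber space through a chain of divisorial contractions and flips
$$
X=X_0\map X_1\map\cdots\map X_N=X^*.
$$
To use it in real algebraic geometry, one has to know what this chain does to the real points. Koll\'ar determined this when the 3-manifold $X(\R)$ has the following property.

\begin{condition}\label{cond}
The manifold contains none of the following {\it forbidden surfaces}:
\begin{enumerate}
\item a 2-sided $\R\PP^2$,
\item a 1-sided torus,
\item a 1-sided Klein bottle with nonorientable neighborhood.
\end{enumerate}
This holds for orientable manifolds, and for hyperbolic ones \cite[12.1]{Ko99}.
\end{condition}

His theorem \cite[1.1, 1.7]{Ko99} says that the topological normalization $\overline{X^*(\R)}$ is then a 3-manifold together with some isolated points, and that $X(\R)$ is recovered from it by connected sums. It underlies the disproof of the Nash conjecture \cite{Ko98b} and much later work; see \cite{CM08, Man14, Kin26}. The hypothesis concerns all of $X(\R)$, and it is carried along in this form even in results about a single component.

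In this paper we remove the hypothesis from all components except the one under study. We also show that it cannot be localized further, to a connected summand.

Let $M\subset X(\R)$ be a connected component. The map $X_i\map X$ is an open embedding outside a subset of dimension $\leq 1$. It therefore sends each 3-dimensional component of $\overline{X_i(\R)}$, minus a graph, into one component of $X(\R)$. Let $M_i$ be the union of those that are sent into $M$.

\begin{thm}\label{main}
Let $X$ be a smooth projective real 3-fold and $M$ a connected component of $X(\R)$ which satisfies (\ref{cond}). Nothing is assumed about the other components. Then, for every MMP over $\R$ starting with $X$ and for every $i$:
\begin{enumerate}
\item $M_i$ is a compact PL 3-manifold.
\item $X_i\map X$ is a local isomorphism at all but finitely many points of $M_i$.
\item $M$ is obtained from $M_i$ by connected sums of components and by connected sums with copies of $S^1\times S^2$ and of $\R\PP^3$.
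\end{enumerate}
\end{thm}

Koll\'ar's theorem is the case when every component satisfies (\ref{cond}). The following is immediate from (\ref{main}.3).

\begin{cor}
Let $X$ be any smooth projective real 3-fold. Every hyperbolic component of $X(\R)$, and every orientable irreducible component other than $\R\PP^3$, is homeomorphic to a component of $\overline{X^*(\R)}$.\qed
\end{cor}

The difficulty is that different components meet in the course of the MMP. A component containing a forbidden surface can then force singular points on $M_i$ which are not on the list of \cite[1.9]{Ko99}. The proof in \cite{Ko99} is an induction showing that all real points have index one, and this is false along $M_i$.

\begin{exmp}\label{ex.index2}
Set $G(u,t)=(t-u)\bigl((t-2u)(t-3u)+u^4\bigr)$. Let $Z$ be a projective 3-fold whose only singular point has a Zariski neighborhood isomorphic to one of the origin in
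$$
\bigl(x^2+y^2+G(z^2,t)=0\bigr)/\tfrac12(1,1,1,0).
$$
The local class group of the double cover is generated by the divisors $(x+\sqrt{-1}y=g_j=0)$, where the $g_j$ are the three real analytic factors of $G(z^2,t)$. Conjugation acts on it by $-1$, so $Z$ is $\Q$-factorial over $\R$. Hence $Z$ is reached by an MMP from any resolution $X\to Z$. In the coordinates $u=z^2$, $x_1=xz/u^2$, $y_1=yz/u^2$, $t_1=t/u$ the equation becomes
$$
x_1^2+y_1^2+(t_1-1)\bigl((t_1-2)(t_1-3)+u^2\bigr)=0.
$$
There is a smooth component $M\sim S^3$ in the range $2\leq t_1\leq 3$, and we can choose $X$ to contain it. Its equator $(u=0)$ is contracted to the point of index 2.
\end{exmp}

Some hypothesis on $M$ itself is necessary \cite[1.8]{Ko99}. The strongest statement one could still hope for is that every orientable aspherical prime summand of $X(\R)$ survives in $X^*$, whatever the other summands are. This fails for every such summand.

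\begin{thm}\label{summand}
For every compact connected 3-manifold $N$ without boundary there is a smooth projective real 3-fold $X$ such that
\begin{enumerate}
\item $X(\R)\sim N\,\#\,W$ for some connected 3-manifold $W$, and
\item an MMP over $\R$ starting with $X$ ends with the smooth quadric whose real locus is $S^3$.
\end{enumerate}
In particular, every such $N$ is a connected summand of the real locus of a smooth projective rational 3-fold.
\end{thm}

\begin{rem}
Unlike \cite{Ko99}, we do not list all the singularities and contractions that occur along $M_i$. We also do not determine the smallest possible $W$ in (\ref{summand}).
\end{rem}

\begin{say}[Method of the proof]
We follow the gateway method of \cite{Ko99}: one isolates a class of good singularities and examines the first step that leaves it. We replace index one by a condition on individual components of links (\ref{tame.def}). The main local result (\ref{links}) says that a link component other than a sphere has a divisor of discrepancy one with both of its real sides in that component. This reverses orientation, which settles the question of links if $M$ is orientable. If $M$ is not orientable, then every sphere in $M$ separates, and this gives integrality conditions which take the place of index one. The topology of exceptional divisors is controlled by a vanishing argument (\ref{singE}), with no classification of contractions.

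From \cite{Ko99} we use two results, recalled in (\ref{K72}) and (\ref{K56}), and from \cite{Ko98a} the real normal forms. The weighted blow ups come from the study of divisors of small discrepancy in \cite{Mar96, Hay99, Ko99}. The proof of (\ref{summand}) adapts the construction of nonprojective flops in \cite{Ko02}, which builds on \cite{BM92}; we use projective antiflips instead. Numbered references to \cite{Ko98a, Ko99, Ko02} follow the arXiv versions.
\end{say}

\section{Real Terminal Singularities}

\begin{notation}\label{not}
Fix $X$ and $M$ as in (\ref{main}). The set of real components is a birational invariant of smooth projective varieties. So, for any $Z$ birational to $X$, it makes sense to say that a smooth real point of $Z$ {\it belongs to $M$}, and this is a locally constant property. For $Z=X_i$ we also write $M_Z$ for $M_i$.

Let $P\in Z(\R)$ be a terminal point. A {\it link component} at $P$ is a connected component $L$ of the link of $P$ in $Z(\R)$. We use the same letter for the punctured cone over it. An {\it arc} at $P$ is a nonconstant real analytic germ $\gamma:(\R,0)\to (Z(\R),P)$. It {\it switches} if its two halves lie in different link components. Arcs lift to a resolution, so if one half of an arc belongs to $M$ then so does the other.

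The homogeneous part of degree $d$ of a power series $f$ is denoted by $f_d$.
\end{notation}

\begin{say}[Normal forms]\label{forms}
By \cite[2.8--2.10, 3.4]{Ko98a}, every singular real terminal point is analytically one of the following.
$$
\begin{array}{lll}
cA & x^2\pm y^2+g(z,t), & \mult g\geq 2\\
cD & x^2+f(y,z,t), & \mult f=3,\ f_3\mbox{ not a cube}\\
cE & x^2+y^3+p(z,t)y+q(z,t), & \mult p\geq 3,\ \mult q\geq 4\\[3pt]
cA/2 & x^2\pm y^2+g(z^2,t) & \frac12(1,1,1,0)\\[2pt]
cAx/2 & x^2\pm y^2+g_{\geq 4}(z,t) & \frac12(0,1,1,1)\\[2pt]
cD/2,\ cE/2 & \mbox{as for } cD,\ cE & \frac12(1,0,1,1)\\[2pt]
cA/n,\ n\geq 3 & xy+g(z^n,t) & \frac1n(r,-r,1,0)\\[2pt]
cD/3 & x^2+t^3+\phi_3(y,z)+f_{\geq 4}(y,z,t) & \frac13(0,1,1,2)\\[2pt]
cAx/4 & x^2\pm y^2+g(z^2,t) & \frac14(1,3,1,2)
\end{array}
$$
Cyclic quotient points are included in $cA/2$ and $cA/n$. For $cD/3$ we have $\phi_3\neq 0$. For $cAx/4$ we have $g(-u,-t)=-g(u,t)$, and $g(0,t)$ is nonzero of order $\geq 3$. Locally, every $\Q$-Cartier Weil divisor is linearly equivalent to a multiple of $K_Z$ \cite[5.2]{Ka88}.

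The links of $cA$ points are described in \cite[4.3, 4.4]{Ko98a}. Suppose that $g$ has $b\geq 1$ real branches. Then the link of $x^2+y^2+g$ consists of one sphere over each sector where $g\leq 0$, and the link of $x^2-y^2+g$ is connected of genus $b-1$. If $g$ has an isolated real zero, then the first link is empty or a torus, and the second consists of two spheres.

Let $P$ have index $n$, and let $\sigma$ be a real local generator of $\OO_Z(nK_Z)$. If $n$ is odd, then the index one cover $\tilde Z\to Z$ is a homeomorphism on real points and $\sigma$ orients the smooth real locus. If $n$ is even, then $\sigma$ has a sign on each link component. The cover has two real forms $\tilde Z^{\pm}$, given by the $n$th roots of $\pm\sigma$, and the link of $\tilde Z^\pm$ is the orientation double cover of the part of the link where $\pm\sigma>0$. Both forms have equations as in the table. One passes from one to the other by multiplying each coordinate of weight $b$ by $e^{\pi\sqrt{-1}b/n}$.
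\end{say}

\begin{say}[The class of an arc]\label{kappa}
For an arc $\gamma$ set $\kappa(\gamma)=-\ord_\gamma K\in\frac1n\Z/\Z$, where $K$ is any canonical divisor not containing $\gamma$. This is compatible with finite maps that are \'etale in codimension one. In the table the generator of $\omega_{\tilde Z}$ has weight 1. Thus sections of $\OO_Z(-bK_Z)$ are functions of weight $b$ on $\tilde Z$, and their orders along $\gamma$ are congruent to $b\kappa(\gamma)$.

If $\eta$ is a real section of $\omega_Z$, then the function $\eta^n/\sigma$ has order $\equiv-n\kappa(\gamma)$ modulo $n$. So, for even $n$, the sign of $\sigma$ changes along $\gamma$ iff $n\kappa(\gamma)$ is odd.
\end{say}

\begin{defn}\label{loop.def}
Let $F$ be a divisor over $Z$ which has smooth real points. A {\it transversal arc} of $F$ is the image in $Z$ of an arc crossing $F$ transversally at a general real point. It satisfies $\kappa(\gamma)\equiv a(F,Z)$, where $a(F,Z)$ is the discrepancy.

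Let $L$ be a link component at $P$. We call $F$ a {\it loop divisor} of $L$ if its center is $P$ and, for a nonempty open set of real points of $F$, both halves of the transversal arcs lie in $L$.

A divisor of discrepancy 1 over $\tilde Z$ with ramification index $e$ gives a divisor of discrepancy $2/e-1$ over $Z$. As $Z$ is terminal, $e=1$. In particular, loop divisors of discrepancy 1 descend from $\tilde Z$ to loop divisors of discrepancy 1 over $Z$.
\end{defn}

\begin{say}[Weighted blow ups]\label{weights}
Let $Z=(\Phi=0)/\frac1n(b_1,\dots,b_4)$, and let $w$ be a primitive positive vector of $\Z^4+\Z\cdot\frac1n(b_1,\dots,b_4)$. Assume that the leading form $\Phi_w$ is irreducible over $\C$ and is not a monomial. The weighted blow up then has an irreducible exceptional divisor $F_w$, and
$$
a(F_w,Z)=\textstyle\sum w_j-w(\Phi)-1.
$$
General real smooth zeros $(c_j)$ of $\Phi_w$ give transversal arcs $x_j=s^{w_j}(c_j+O(s))$. The weighted blow up is the only normal modification whose exceptional divisor is $F_w$ and on which $-F_w$ is relatively ample (cf.\ \cite[6.5]{Ko99}). On it $\ord_\gamma F_w=\min_j\{\ord_\gamma(x_j)/w_j\}$ for every arc $\gamma$ at $P$.
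\end{say}

\begin{say}[Horns]\label{horn}
At a $cD/3$ point the cone $(t^3+\phi_3<0)$ is connected. So a single link component lies over all of its rays. Borrowing a word from \cite[4.5]{Ko98a}, we call it {\it thick}. The other link components are called {\it horns}. A horn can only be tangent to a real singular point of the cubic $t^3+\phi_3$. If there is a horn, we choose coordinates such that $y^2$ divides $\phi_3$. Then $x,y,t=o(|z|)$ on every horn.

Consequently $z$ has constant sign on a horn. Let $h$ be a function on the cover vanishing at the origin. If $h$ is real and contains the monomial $z$, it has no zeros on the horns. If $h$ does not contain $z$, then $\ord_\gamma h>\ord_\gamma z$ for every arc in the horns.
\end{say}

\begin{lem}\label{horn.lem}
Let $Q\in Y$ be a $cD/3$ point.
\begin{enumerate}
\item If $S\in|-K_Y|$ is real and $(Y,S)$ is canonical at $Q$, then $S$ misses the horns.
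\item If $F$ is a loop divisor of a horn and $a(F,Y)<1$, then $a(F,Y)=\ord_Fz=\frac23$.
\end{enumerate}
\end{lem}

Proof. Assume that there is a horn. For $w=\frac13(3,4,1,2)$ the leading form is $x^2+t^3+c_1t^2z^2+c_2tz^4+c_3z^6$, so $a(F_w,Y)=\frac13$. The equation of $S$ therefore has $w$-order $\leq\frac13$. Thus it contains $z$, which gives (1).

For general $c$, the divisor $S=(z+cy=0)$ is covered by a $D_4$ singularity. So $(Y,S)$ is plt \cite[5.50, 5.20]{KM98}, and it is canonical since $K_Y+S$ is Cartier. Hence $a(F,Y)\geq\ord_Fz$. These two numbers are congruent modulo 1, so they are equal. Finally $3\ord_Fz$ is even, since $z$ does not change sign along the transversal arcs.\qed

\begin{defn}\label{tame.def}
We call $Y=X_i$ {\it tame} if every link component that belongs to $M$
\begin{enumerate}
\item is a sphere,
\item does not lie at a point of type $cA/n$ with $n\geq 3$, and
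\item is not the thick component of a $cD/3$ point.
\end{enumerate}
\end{defn}

\begin{lem}\label{tame.lem}
Let $Y$ be tame, and let $\gamma$ be an arc belonging to $M$ at a point of index $n>1$. Then $n\leq 4$, and the following hold.
\begin{enumerate}
\item If $n=4$ then $2\kappa(\gamma)=0$.
\item If $\gamma$ does not switch, then $\kappa(\gamma)=0$ or $\gamma$ lies in a horn.
\item If an effective local canonical divisor has order $<1$ along $\gamma$, then $n\leq 3$ and $\gamma$ switches.
\end{enumerate}
\end{lem}

Proof. The order in (3) is positive, so there $\kappa(\gamma)\neq 0$. For $n=2$ everything follows from (\ref{kappa}). For $n=3$ both halves of $\gamma$ lie in horns. If $\gamma$ does not switch, then $\ord_\gamma z\geq\frac23$, and all functions of weight 2 have order $\geq 1$ by (\ref{horn}).

Let $n=4$. One real form of the cover has the quadratic terms $x^2-y^2$ and the other has $x^2+y^2$. The series $g$ changes sign, so the link of the first form is connected. Its image is nonorientable and cannot belong to $M$. Thus both halves of $\gamma$ lie under the form $x^2+y^2+g(z^2,t)$, which proves (1).

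In the situation of (3) we have $\kappa(\gamma)=\frac12$, and a function of weight 3 has order $\frac12$. This forces $\ord_\gamma y=\frac12$. Then $x^2+y^2$ has order 1, so $g$ contains $z^2$. But then $g$ has exactly one real branch, so the link of this form is also connected, a contradiction.

For (2), suppose that $\kappa(\gamma)=\frac12$ and that both halves lie in one link component $L$. Let $R$ be a sector of $(g\leq 0)$ corresponding to $L$. It does not meet $z=0$, since otherwise the sphere over $R$ would be invariant under the deck transformation. In the coordinates $u=z^2$ and $t$, each line $u=\mbox{const}$ thus meets $R$ in an interval. After a change of parameter, the positive half of $\gamma$ gives $(u,t)=(s^e,t(s))$ with $e$ odd. The group acts on $(u,t)$ by $\pm1$, and $u\geq 0$ at real points. So the negative half gives $(s^e,-t(-s))$, $s>0$. Hence $(s^e,t_o(s))\in R$, where $t_o$ is the odd part of $t$. Since $g$ is odd, we can write
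$$
-g(s^e,t_o(s))=s^dh(s^2)^2\quad\mbox{with $d$ odd and $h$ real.}
$$
Put $z=\rho^e$ and $t=t_o(\rho^2)$. Put $(x,y)=(\rho^dh(\rho^4),0)$ if $d\equiv e$ modulo 4, and $(x,y)=(0,\rho^dh(\rho^4))$ otherwise. This descends to an arc with parameter $\rho^4$ and $\kappa=e/4$, whose positive half lies in $L$. That contradicts (1).\qed

\section{The Gateway Method along One Component}

\begin{notation}\label{step}
In sections 3--6, 8 and 9 we consider one step $Y=X_i\map Z=X_{i+1}$. We assume that $Y$ is tame and that (\ref{main}) holds for $Y$. By (\ref{main}.2), $M_Y$ minus a finite set is an open subset of $M$. Surfaces can be moved off finite sets, so $M_Y$ contains no forbidden surface.

Let $B\subset Z$ be the locus over which the step is not an isomorphism. For every divisor $F$ with center in $B$ we have \cite[3.38]{KM98}
$$
a(F,X)\leq a(F,Y)<a(F,Z).
$$
If the step is divisorial, $E\subset Y$ denotes the exceptional divisor. Then
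$$
a(F,Z)=a(F,Y)+a(E,Z)\ord_FE.
$$
\end{notation}

\begin{lem}\label{orient}
Assume that $M$ is orientable.
\begin{enumerate}
\item $B$ meets $M_Z$ in a finite set.
\item Let $\tilde Z$ be a real form of the index one cover at $P\in B(\R)$. A link component $\tilde L$ of $\tilde Z$ lying over $M$ has no loop divisor of discrepancy 1.
\end{enumerate}
\end{lem}

Proof. If (1) fails, let $F$ be the divisor obtained by blowing up a curve of $B$ with infinitely many points in $M_Z$. If (2) fails, let $F$ be the image of the loop divisor. In both cases $a(F,Z)=1$. So $a(F,X)<1$, and $F$ is a divisor on $X$.

Close up a transversal arc by a path that avoids the curves where $Z\map X$ is not a local isomorphism. In the first case take the path in a small ball of $M_Z$, and in the second case take it in $\tilde L$. We get a loop in $M$. A local generator of $\omega_Z$, respectively $\omega_{\tilde Z}$, orients $M$ along this loop, except for one simple zero where the loop crosses $F$. So the loop reverses orientation, a contradiction.\qed

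\begin{lem}\label{noswitch}
Assume that $M$ is not orientable.
\begin{enumerate}
\item A real analytic loop in $Y(\R)$ which belongs to $M$ does not switch at any point through which it passes only once.
\item An arc in $Y$ whose halves lie in the same connected component of $M_Y$ does not switch.
\end{enumerate}
\end{lem}

Proof. In case (2), close up the arc by a path in that component which avoids the finite set of (\ref{main}.2). In both cases the loop lifts to $M$. If it switches, then it crosses a small link sphere exactly once. A nonorientable 3-manifold with a nonseparating sphere has the twisted $S^2$-bundle over $S^1$ as a summand. This bundle contains a 1-sided torus, contrary to (\ref{cond}).\qed

\begin{lem}\label{gate}
Assume that $M$ is not orientable. Let $L$ be a link component at $P\in B(\R)$ which belongs to $M$, and let $F$ be a loop divisor of $L$ with $a(F,Z)\leq 1$.
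\begin{enumerate}
\item Either $F=E$, or $F$ is a loop divisor of a horn of $Y$ and $a(F,Y)=\ord_Fz=\frac23$.
\item If $a(F,Z)\leq\frac23$, then $F=E$.
\item If $E$ is contracted to $P$, the index of $P$ is at most 2 and $L$ is not a sphere, then $F=E$.
\end{enumerate}
\end{lem}

Proof. Suppose that $F$ is exceptional over $Y$. Since $0<a(F,Y)<1$, its center on $Y$ is a point and its transversal arcs have $\kappa\neq 0$. The set $L\setminus B$ is connected, so those arcs with both halves in $L$ do not switch on $Y$ by (\ref{noswitch}). Now (1) follows from (\ref{tame.lem}.2) and (\ref{horn.lem}.2), and it implies (2).

In case (3) we get $1=\frac23+a(E,Z)\ord_FE$ with $a(E,Z)\geq\frac12$. So $\ord_FE\leq\ord_Fz$, and the local equation of $E$ contains $z$. Thus $E$ misses the horn, and the horn maps isomorphically onto $L$. Hence $L$ is a sphere, a contradiction.\qed

\section{Flips and Divisor--to--Curve Contractions}

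For a reduced curve $\Gamma\subset Y_\C$ and a Weil divisor $D$, let $\OO_\Gamma(D)$ denote $\OO_Y(D)\otimes\OO_\Gamma$ modulo torsion. The next lemma is a form of \cite[1.14]{Mo88} and \cite[7.8]{Ko99}.

\begin{lem}\label{curve}
Let $\Gamma$ be a reduced proper curve and $D$ a $\Q$-Cartier Weil divisor which is negative on each of its components. Assume that $H^1(\OO_\Gamma)=H^1(\OO_\Gamma(D))=0$.
\begin{enumerate}
\item The connected components of $\Gamma$ are trees of smooth rational curves.
\item For every component $C$ we have $\deg\OO_C(D)=-1$. At every point of $C$, some local section of $\OO_Y(D)$ has order $<1$ along $C$.
\item For distinct components $C_1,C_2$ the map $\OO_Y(D)\to\OO_{C_1}(D)\oplus\OO_{C_2}(D)$ is onto. In particular, they do not meet where $D$ is Cartier.
\end{enumerate}
\end{lem}

Proof. Vanishing of $H^1$ passes to quotient sheaves on a curve. This gives (1) and $\deg\OO_C(D)\geq -1$. Let $w_Q\geq 0$ be the least order along $C$ of a local section at $Q$. Then $0>(D\cdot C)=\deg\OO_C(D)+\sum w_Q$, which gives (2). The cokernel in (3) has finite length. It has no sections, since $H^0(\OO_{C_j}(D))=0$ and $H^1(\OO_{C_1\cup C_2}(D))=0$.\qed

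\begin{prop}[{\cite[7.2]{Ko99}}]\label{K72}
Let $f:Y\to Z_0$ be a $K_Y$-negative birational contraction of a real terminal 3-fold. Let $P\in Z_0(\R)$ have a 1-dimensional fiber, all of whose real points have index one in $Y$. Then $Z_0$ is smooth at $P$ and, in local coordinates, $f$ is the blow up of a curve $(z=g(x,y)=0)$.\qed
\end{prop}

\begin{prop}\label{small}
If $Y\map Z$ is a flip or contracts a divisor to a curve, then $B$ meets $M_Z$ in a finite set. If moreover $M$ is not orientable, then the exceptional set meets $M_Y$ in a finite set.
\end{prop}

Proof. By (\ref{orient}) we may assume that $M$ is not orientable. Let $f:Y\to Z_0$ be the extremal contraction. We have $R^1f_*\OO_Y=R^1f_*\omega_Y=0$, so (\ref{curve}) applies with $D=K_Y$ to every reduced 1-dimensional fiber $\Gamma$. Let $\beta$ be the set of those $P\in Z_0(\R)$ whose fiber has a component $C$ such that $C(\R)$ is a circle belonging to $M$. We show first that $\beta$ is empty.

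Let $P\in\beta$. By (\ref{noswitch}), $C(\R)$ switches nowhere. So all of its points have index one, by (\ref{curve}.2) and (\ref{tame.lem}.3). By (\ref{curve}.3), no other component meets $C$ in a real point. As $\Gamma$ is a tree, $\Gamma(\R)=C(\R)$, and (\ref{K72}) applies. Thus $Z_0=Z$ and $B=(z=g(x,y)=0)$ near $P$. If $B$ is singular at $P$, then $Y$ has a singular point $(zv=g(x,y))$, at which $C$ is the $v$-axis. If $g$ had an isolated real zero, $C$ would switch there. So the link is connected, hence a sphere, and $g$ has exactly one real branch by (\ref{forms}).

Therefore $\beta$ is a 1-manifold, open in $B(\R)$. The general real fiber over $\beta$ has normal bundle $\OO\oplus\OO(-1)$, so it reverses orientation. It follows that $\beta$ is closed: the fiber over a limit point outside $\beta$ would meet $M_Y$ in a finite set, and nearby fibers would lie in balls of $M_Y$. The preimage of a component of $\beta$ is a circle bundle over a circle. The same normal bundle shows that it is 1-sided, with nonorientable neighborhood. This is a forbidden surface, so $\beta=\emptyset$.

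Hence the exceptional set meets $M_Y$ in a finite set, and the divisorial case is done. Suppose that a flipped curve has a general real point in $M_Z$. Let $F$ be the divisor obtained by blowing it up. Consider the boundary of a small half disc transversal to the curve, whose diameter passes through that point. On the blow up this loop reverses orientation. On $Y$, the loop minus the point lies in a single link component, since it is connected and stays near the fiber of $f$. So $F$ is a loop divisor over $Y$, and $a(F,Y)<1$. By (\ref{tame.lem}.2) and (\ref{horn.lem}.2), the link component is a horn and $a(F,Y)=\frac23$. The horn is oriented by a generator of $\OO_Y(3K_Y)$, which vanishes to order 2 along $F$. So the loop preserves orientation, a contradiction.\qed

\section{Divisor--to--Point Contractions}

The topology of a contraction is simple when the real exceptional set has isolated singularities.

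\begin{prop}[{\cite[5.6]{Ko99}}]\label{K56}
Let $A$ be a PL 3-manifold and $\Xi\subset A$ a compact 2-complex with finitely many singular points. Collapse $\Xi$ to a point and normalize. If the result $A'$ is a 3-manifold, then $A$ arises from $A'$ by connected sums of components and by connected sums with copies of $\R\PP^3$ and of the two $S^2$-bundles over $S^1$.\qed
\end{prop}

In our situation $E$ need not be normal. Its singular curves, however, carry no loops in $M_Y$.

\begin{prop}\label{singE}
Assume that $f:Y\to Z$ contracts a geometrically irreducible divisor $E$ to a point. Let $\Gamma$ be the union of the curves along which $E$ is singular. Then the preimage of $\Gamma(\R)$ in $M_Y$ is a disjoint union of closed intervals and points.
\end{prop}

Proof. Write $K=K_Y$. Both $-K$ and $-E$ are $f$-ample. We first prove, over $\C$, that
$$
H^1(\OO_\Gamma(D))=0\quad\mbox{for } D=0,\ K,\ E,\ K+E. \eqno(*)
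$$
Set ${\mathcal F}_D=\OO_Y(D)/\OO_Y(D-E)$. The higher direct images of $\OO_Y(D)$ and $\OO_Y(D-E)$ vanish for $D=0,K$ by the Kawamata--Viehweg theorem. So $H^1({\mathcal F}_D)=0$ in these two cases. The sheaves of $\Q$-Cartier Weil divisors on $Y$ are Cohen--Macaulay \cite[5.25]{KM98}. Hence $H^1({\mathcal F}_D)$ is dual to $H^1({\mathcal F}_{K+E-D})$, and it vanishes in all four cases.

Let ${\mathcal G}$ be the kernel of ${\mathcal F}_D\to\OO_\Gamma(D)$. It remains to see that $H^2({\mathcal G})\to H^2({\mathcal F}_D)$ is injective. Dually, we need every map ${\mathcal G}\to\omega_E$ to extend to ${\mathcal F}_D$. Outside a finite set, such a map is a rational section of $\OO_E(K+E-D)$ which becomes regular when multiplied by the ideal of $\Gamma$. For a nonregular one-dimensional local domain $(R,{\mathfrak m})$, the module $(R:{\mathfrak m})=({\mathfrak m}:{\mathfrak m})$ is integral over $R$. So the section is regular in codimension one on the normalization of $E$. It is therefore zero if $D=0,K,E$, and constant if $D=K+E$. In each case it extends, which proves $(*)$.

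Now (\ref{curve}) applies to $K$, $E$ and $K+E$. Let $C\subset\Gamma$ be a component such that $C(\R)$ is a circle belonging to $M$. The real map
$$
\OO_C(K)\otimes\OO_C(E)\to\OO_C(K+E)
$$
goes from degree $-2$ to degree $-1$. Its unique zero is a real point, necessarily of index $>1$. By (\ref{curve}.2) and (\ref{tame.lem}.3), $C(\R)$ switches there. So in $M_Y$ this circle is cut into intervals.

Suppose that two such components $C_1,C_2$ meet at a real point $Q$. Its index is at most 3 by (\ref{tame.lem}.3). By (\ref{curve}.3), none of $K,E,K+E$ is Cartier at $Q$. So the index is 3 and $K+E\sim-K$ near $Q$. Both curves lie in horns. By (\ref{horn}), a function of weight 1 generates $\OO_{C_j}(-K)$ iff it contains $z$. This condition does not depend on $j$, which contradicts (\ref{curve}.3). The remaining components of $\Gamma$ contribute finitely many points.\qed

\section{Proof of the Main Theorem}

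The following local statement is proved in sections 7--9.

\begin{thm}\label{tame.thm}
Under the assumptions of (\ref{step}), $Z$ is tame.
\end{thm}

\begin{say}[Proof of (\ref{tame.thm}) $\Rightarrow$ (\ref{main})]
The smooth variety $X$ is tame, and we argue by induction as in (\ref{step}). Then (\ref{main}.1) for $Z$ follows from (\ref{tame.thm}). By (\ref{small}), $B$ meets $M_Z$ in a finite set for every type of step. This gives (\ref{main}.2).

Let $\Xi\subset M_Y$ be the preimage of the exceptional set and $U$ a regular neighborhood of it. Then $M_Y\setminus\Xi$ is the complement of a finite set in the manifold $M_Z$. So $\partial U$ consists of spheres, and $M_Z$ is obtained by capping off the complement of $U$.

If $\dim\Xi\leq 1$, then the components of $U$ are handlebodies bounded by spheres. They are balls, and $M_Y\sim M_Z$. This case includes all divisor--to--curve contractions, since there $\Xi$ lies in finitely many fibers. If $\dim\Xi=2$, then $E$ is contracted to a point. It is geometrically irreducible, since it has smooth real points. Collapse each of the intervals in (\ref{singE}). This does not change the PL type of $M_Y$, and now (\ref{K56}) applies. The twisted $S^2$-bundle cannot appear, because $M_Y$ contains no 1-sided torus. This proves (\ref{main}.3).\qed
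\end{say}

\begin{say}[Start of the proof of (\ref{tame.thm})]\label{start}
We have to examine the link components $L$ at points $P\in B(\R)$ which belong to $M$. By (\ref{small}), such an $L$ is a 2-sided surface in $M_Y$. So $L$ is not $\R\PP^2$, and $L$ is orientable if $M$ is. If $L$ is not a sphere, then neither is a component $\tilde L$ of its preimage in the index one cover.
\end{say}

\section{Links of Index One Points}

This section is purely local. Let $P\in V$ be a singular real terminal point of index one.

\begin{say}[$cD$ and $cE$ points]\label{trigonal}
Write the equation as $x^2+f(y,z,t)$. Any ray on which $f_3<0$ can be chosen as the negative $y$-axis. By Weierstrass preparation we may then assume that
$$
f=y^3+p(z,t)y+q(z,t).
$$
For $cE$ points we keep the coordinates of (\ref{forms}). Over a small circle in the $(z,t)$-plane, $(f=0)$ is a smooth curve in $S^1\times\R$. Let $R$ be the region $(f\leq 0)$, completed by one point at $y=-\infty$. The link is the double of $R$. We call the component containing the added point the {\it main} one.

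Where $4p^3+27q^2<0$ there are three roots $y_1<y_2<y_3$, and $R$ consists of $(y\leq y_1)$ and the strip $(y_2\leq y\leq y_3)$. If this holds over the whole circle, we call $f$ {\it totally real}. Then $R$ consists of the main disc and an annulus. Otherwise it holds over finitely many intervals. At an end of such an interval, either $q<0$ and $y_1=y_2$, or $q>0$ and $y_2=y_3$. If $q>0$ at both ends, the strip is a separate disc. In the other cases it is part of the main component. The latter is a disc unless there is a {\it hole}, that is, an interval with $q<0$ at both ends.

So a link component other than a sphere is either the main component, in which case there is a hole, or it is the double of the annulus of a totally real $f$.
\end{say}

\begin{say}[A pencil of surfaces]\label{pencil}
In the situation of (\ref{trigonal}), let $H=(t=\lambda z)\subset V$ for general $\lambda\in\R$. It has a Du Val singularity of type $D$ or $E$. Let $\sum m_jC_j$ be the fundamental cycle of its minimal resolution. The function $z$ vanishes to order $m_j$ along $C_j$. As $\lambda$ varies outside a finite set, these resolutions form a smooth 3-fold birational to $V$, and $C_j$ sweeps out a divisor $F_j$. Since $dy\wedge dz\wedge dt=z\,dy\wedge dz\wedge d\lambda$, we get
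$$
a(F_j,V)=m_j.
$$
An arc of $H$ transversal to $C_j$ is transversal to $F_j$. A smooth curve germ on $H$ is transversal to some $C_j$ with $m_j=1$.

If $f$ is totally real, then $f|_H$ has three smooth real branches. Indeed, by Rellich's lemma, the roots of a monic polynomial which depends analytically on one real parameter and has only real roots can be chosen analytic. So this happens only for $cD$ points.
\end{say}

\begin{prop}\label{links}
Let $L$ be a link component at $P\in V$ which is not a sphere. Then $L$ has a loop divisor of discrepancy 1. More precisely, one of the following holds.
\begin{enumerate}
\item $V=(x^2+y^2+g=0)$, where $g<0$ outside the origin.
\item $V=(xy+g=0)$, where $\mult g\geq 3$, and the link is connected.
\item $V$ has type $cD$, and a smooth real branch of $(x=f=0)\subset H$ has both halves in $L$. Either it is tangent to a simple root of $f_3|_H$, or $f|_H$ has three smooth real branches.
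\item $H$ has type $E_6$ or $E_7$ for an open set of $\lambda$, with all $C_j$ real and $H(\R)\setminus\{P\}\subset L$.
\item $V$ has type $cE$ and $L$ is the main component. After a linear change of $z,t$ we have $z\mid p_3$, $z^2\mid q_4$ and $z\mid q_5$.
\end{enumerate}
\end{prop}

Proof. We first give the loop divisors. In (1), with $\mult g=2m$, use the weights $(m,m,1,1)$. In (2), with $\mult g=m$, use $(j,m-j,1,1)$ for any $0<j<m$. In (3) and (4) use an $F_j$ with $m_j=1$. In (5) use the weights $(3,2,2,1)$. Here the leading form is $x^2+y^3+\cdots$, of weight 6, and for $c_2\ll 0$ both halves of the arcs in (\ref{weights}) lie below the smallest root of $f$.

It remains to show that the list is complete. For $cA$ points this follows from (\ref{forms}). Note that $x^2-y^2+z^2-t^{2k}$ falls under (1).

\medskip
{\it Type $cD$.} Suppose that $L$ lies over every ray on which $f_3<0$. The cubic $f_3|_H$ has a simple real root. Both halves of the corresponding branch of $f|_H$ border on such rays, so (3) holds.

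Otherwise, choose as the negative $y$-axis a ray with $f_3<0$ over which $L$ does not lie. Then $L$ is not the main component, so $f$ is totally real and $L$ comes from the annulus. Of the six half branches of $f|_H$, only two bound the main disc. So one of the three branches has both halves in $L$, and again (3) holds.

\medskip
For $cE$ points, $L$ is the main component and there is a hole.

\medskip
{\it Type $cE_8$.} Here $p_3=q_4=0$, and $q_5$ has a real linear factor. So (5) holds.

\medskip
{\it Type $cE_7$.} Here $q_4=0$ and $p_3\neq 0$. Choose a ray in the $(z,t)$-plane across which $p_3$ changes sign. If $q_5$ vanishes on it, then (5) holds. Otherwise, passing to the opposite ray if necessary, assume that $q_5<0$ on it. In directions where $p_3\neq 0$, the sign of $4p^3+27q^2$ is that of $p_3$. So an interval with three roots, containing an open set of directions, has an end near this ray with $q<0$. Its strip is part of $L$. Take $H$ through one of these directions. In the opposite direction $f$ has a single real root, so (4) holds.

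\medskip
{\it Type $cE_6$.} Here $q_4\neq 0$. If $q_4$ takes negative values, we can choose $H\cong(x^2+y^3-z^4=0)$, and (4) holds. So let $q_4\geq 0$. On the hole $|q|\leq c(-p)^{3/2}$, where $c=2/\sqrt{27}$. Hence the hole is tangent to a ray on which $q_4$ vanishes. Take this ray as the positive $t$-axis; then $z^2\mid q_4$.

For small $t>0$ the hole is an interval $z_1<z<z_2$ with $z_j=o(t)$. The function $\psi=q+c(-p)^{3/2}$ is positive on it and vanishes at its ends. So at one of the ends we have
$$
\psi=0\quad\mbox{and}\quad z\,\partial_z\psi\leq 0.
$$
We work at this end. There $c(-p)^{3/2}=-q\leq O(t^5)$, so $p_3(0,1)=0$. Further,
$$
0=\psi=q_4+c(-p)^{3/2}+q_5(0,1)t^5+o(t^5),
$$
which gives $q_5(0,1)\leq 0$. From $z^2\mid q_4$ and $z\mid p_3$ we get
$$
z\,\partial_zq\geq q_4+o(t^5),\qquad z\,\partial_zp=(k+o(1))\,p+O(t^4)\quad\mbox{for some } k\geq 1.
$$
Therefore
$$
0\geq z\,\partial_z\psi\geq q_4+c(-p)^{3/2}+o(t^5)=-q_5(0,1)t^5+o(t^5).
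$$
So $q_5(0,1)=0$, and (5) holds.\qed

\section{Points of Index One and Two}

Let $P$ and $L$ be as in (\ref{start}), with $P$ of index at most 2. We assume that $L$ is not a sphere and derive a contradiction.

\begin{say}[Passing to the cover]\label{cover}
Let $\tilde Z$ be the real form of the index one cover containing $\tilde L$, and let $\tau$ be the covering involution. (For index one, $\tilde Z=Z$ and $\tau$ is the identity.) By (\ref{links}), $\tilde L$ has a loop divisor of discrepancy 1. So $M$ is not orientable by (\ref{orient}.2). By (\ref{small}), flips and divisor--to--curve contractions then do not change the links in $M$. Thus the step contracts $E$ to $P$.

By (\ref{gate}.3), $E$ is the image of every loop divisor of $\tilde L$ of discrepancy 1. Let $\tilde Y$ be the normalization of $Y\times_Z\tilde Z$ and $\tilde E$ the preimage of $E$. By (\ref{loop.def}), $\tilde Y\to Y$ is \'etale in codimension one. We obtain the following.
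\begin{enumerate}
\item $\tilde Y$ is terminal, $K_{\tilde Y}\sim\tilde E$, and $-\tilde E$ is ample over $\tilde Z$.
\item The components of $\tilde E$ form one $\tau$-orbit, which contains all loop divisors of $\tilde L$ of discrepancy 1.
\item The link components of $\tilde Y$ lying over $M$ are spheres, since they cover spheres.
\item Let $\gamma$ be an arc of $\tilde Z$ with both halves in one link component over $M$. Then $\ord_\gamma\tilde E\in\frac13\Z$, and this is an integer unless the image of $\gamma$ in $Y$ lies in a horn.
\end{enumerate}
The last statement follows from (\ref{noswitch}.2) and (\ref{tame.lem}.2), since the image of $\gamma$ in $Y$ has $\kappa\equiv-\ord_\gamma\tilde E$. We now go through the cases of (\ref{links}) for $V=\tilde Z$.
\end{say}

\begin{say}[Case (\ref{links}.1)]
The $(m,m,1,1)$ blow up is $\tau$-equivariant: for $m=1$ it is the ordinary blow up, and for $m>1$ we can use the coordinates of (\ref{forms}). So it is $\tilde Y$. Its $t$-chart is $(x_1^2+y_1^2+g'=0)$, where $g'=t^{-2m}g(z_1t,t)\leq 0$. A real zero of $g'$ is a singular point, hence isolated, and its link is a torus. This contradicts (\ref{cover}.3). The same holds in the $z$-chart, so $g_{2m}$ is negative definite.

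Thus $\tilde E(\R)$ is a circle bundle over $\R\PP^1$ in the smooth locus of $\tilde Y$. It is 1-sided since the link of $\tilde Z$ is connected, and its neighborhood is nonorientable since $K_{\tilde Y}\sim\tilde E$. In the index 2 case, $\tau$ acts freely on it, because a real fixed point would give a link $\R\PP^2$ in $M_Y$. So its image is a forbidden surface in $M_Y$. (Compare \cite[Sec.~8]{Ko99}.)
\end{say}

\begin{say}[Case (\ref{links}.2)]
The $m-1\geq 2$ divisors with weights $(j,m-j,1,1)$ lie in one $\tau$-orbit. So the index is 2 and $m=3$. This excludes type $cAx/2$. For type $cA/2$, $\tau$ acts by $-1$ on $x$ and $y$, so it fixes each of these divisors. This is a contradiction.
\end{say}

\begin{say}[Case (\ref{links}.5)]
The $(3,2,2,1)$ blow up is $\tau$-equivariant, so it is $\tilde Y$. For $c\gg 0$ consider the arc
$$
t=0,\quad z=s^3,\quad y=-cs^4,\quad x=s^6\sqrt{c^3-q_4(1,0)+O(s)}.
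$$
Both halves lie in the main component. By (\ref{weights}), $\ord_\gamma\tilde E=\frac32$, which contradicts (\ref{cover}.4).
\end{say}

\begin{say}[Restricting to the pencil]\label{restrict}
In the two remaining cases let $H_Y\subset\tilde Y$ be the birational transform of $H$. The pair $(\tilde Z,H)$ is canonical by inversion of adjunction, and the components of $\tilde E$ have discrepancy 1. So $K_{\tilde Y}+H_Y$ is the pull back of $K_{\tilde Z}+H$. Hence $H_Y\in|-K_{\tilde Y}|$, the pair $(\tilde Y,H_Y)$ is canonical, and the minimal resolution of $H$ factors through $H_Y$.

Let $D=\sum d_jC_j$ be the pull back of $\tilde E$ to this resolution. Then $(D\cdot C_j)\leq 0$ for every $j$. Since $\lambda$ is general, $a(F_j,\tilde Y)=m_j-d_j$. So
\begin{enumerate}
\item either $0<d_j<m_j$, or $F_j\subset\tilde E$ and $d_j=m_j=1$.
\end{enumerate}
The real points of the tree $\bigcup C_j$ form a connected set. Hence every link component that meets $H$ lies over $M$. The map $\tilde Y\to Y$ has degree $\leq 2$, so it is \'etale over points of index 3. Thus $H_Y$ misses the horns by (\ref{horn.lem}.1). Now (\ref{cover}.4) gives:
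\begin{enumerate}
\setcounter{enumi}{1}
\item if an arc of $H$ transversal to $C_j$ at a general point has both halves in one link component, then $d_j\in\Z$.
\end{enumerate}
\end{say}

\begin{say}[Case (\ref{links}.4)]
All the $d_j$ are integers. By the minimality of the fundamental cycle, $d_j\geq m_j$ for every $j$. Some $m_j$ is greater than 1, which contradicts (\ref{restrict}.1).
\end{say}

\begin{say}[Case (\ref{links}.3), identifying $\tilde Y$]
Let $H$ have type $D_k$. The three end curves of the diagram have $m_j=1$. The other curves form a chain $C_1,\dots,C_{k-3}$ with $m_j=2$. Here $C_1$ appears on the first blow up and $C_{k-3}$ is the fork. The branch in (\ref{links}.3) gives an end curve $C_0$ with $d_0=1$.

If $f_3|_H$ is negative on the vector $e$, there is an arc with $(y,z)=s^2e$ transversal to $C_1$. Its halves differ only in the sign of $x$, so they lie in one link component. By (\ref{restrict}), $d_1=1$.

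Suppose that the branch is not tangent to a simple root of $f_3|_H$. Then $k\geq 6$ is even, $H\cong(x^2+z(y^2-z^{k-2})=0)$ by a change of $y,z$, and $C_0$ meets the fork. The arcs $z=s^2$, $y=cs^{k-2}$ with $|c|<1$ show in the same way that $d_{k-3}=1$. The $d_j$ are concave along the chain, so $d_{k-4}\geq 1$. The third neighbor of the fork has coefficient $\geq\frac12$. Hence $(D\cdot C_{k-3})\geq -2+1+1+\frac12>0$, a contradiction.

So $C_0$ corresponds to a simple root. After blowing up the origin, $\tilde Z$ has transversal $A_1$ singularities along each reduced component of the cubic $(f_3=0)$. The divisor $F_0$ is obtained by blowing up one of these components. If $k>4$, this component is the unique reduced line of the cubic. If $k=4$, the three end coefficients are $\geq\frac12$ and have sum $\leq 2$, so they are $1,\frac12,\frac12$. Thus only one of the three roots of $f_3|_H$ gives a component of $\tilde E$. In both cases the component is a $\tau$-invariant real line, and $\tilde E=F_0$.

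Choose new linear coordinates $y,z,t$ in which this line is $(z=0)$. Then $F_0$ has weights $(2,1,2,1)$, and $\tilde Y$ is this weighted blow up. We get
$$
\tilde E=\bigl(x^2+zh_2(y,t)+h_4(y,t)=0\bigr)\subset\PP(2,1,2,1),\qquad h_2\neq 0.
$$
\end{say}

\begin{say}[Case (\ref{links}.3), conclusion]
The only point of $\tilde E$ with $y=t=0$ is $Q=(0:0:1:0)$. It is the only point of $\tilde Y$ of index $>1$, so $\tau$ fixes it. The surface $\tilde E$ is rational over $\R$, so all of its smooth real points lie over $M$. There are three possibilities.

\medskip
{\it The form $h_2$ has no real root.} Then $\tilde E(\R)\setminus\{Q\}\sim\R\times\R\PP^1$. Its normal bundle $\OO(-1)$ is twisted along the second factor. So $\tilde Y(\R)$ contains orientation reversing loops over $M$ arbitrarily near $Q$. This contradicts (\ref{cover}.3).

\medskip
{\it At some real root of $h_2$ we have $h_4\leq 0$.} Let this root be $y=0$. Then $\tilde E$ contains the real line $\ell=(y=0,\ x=ct^2)$, where $c^2=-h_4(0,1)$. For $z$ in a suitable interval, $zh_2(y,1)+h_4(y,1)$ is negative at points arbitrarily near $y=0$. So an interval of $\ell(\R)$ is in the closure of the smooth real points of $\tilde E$, and $\ell(\R)$ lies over $M$. The anticanonical divisor $(t=0)$ has order $\frac12$ along $\ell$ at $Q$. So the image of $\ell(\R)$ in $Y$ passes once through the image of $Q$, with $\kappa=\frac12$. This contradicts (\ref{noswitch}.1) and (\ref{tame.lem}.2).

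\medskip
{\it The form $h_2$ has real roots, and $h_4>0$ at each of them.} Solving for $z$ shows that $\tilde E(\R)\setminus\{Q\}$ consists of one or two planes, contained in the smooth locus of $\tilde Y$. The preimage of $\tilde E(\R)$ in $\overline{\tilde Y(\R)}$ thus consists of isolated points and of one or two spheres with at most one common point. Over $M$ the space $\overline{\tilde Y(\R)}$ is a manifold. The components of a regular neighborhood of this preimage are simply connected, so they are bounded by spheres. One of these boundary components is $\tilde L$, a contradiction.

\medskip
This proves (\ref{tame.thm}) at points of index at most 2.\qed
\end{say}

\section{Points of Index at Least Three}

Let $P$ and $L$ be as in (\ref{start}).

\begin{say}[$cA/n$, $n\geq 3$]
By (\ref{forms}), every link component of every real form $(xy+g=0)$ of the cover contains a half of the $x$-axis. The image of this axis is a single arc in $Z$. So all link components at $P$ belong to $M$.

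Take $0<r<n$ and let $k=\mult g(u,t)$. The weights $w=\frac1n(r,kn-r,1,n)$ give a divisor with smooth real points and discrepancy $\frac1n$. So $a(F_w,Y)<\frac13$. By (\ref{tame.lem}), an exceptional divisor over $Y$ whose transversal arcs belong to $M$ has discrepancy $\geq\frac13$. Hence $F_w=E$, and $Y$ is the weighted blow up. The origins of its $x$-chart and its $y$-chart are real cyclic quotient points of indices $r$ and $kn-r$, whose links belong to $M$. One of these indices is $\geq 2$. Index 2 gives a link $\R\PP^2$, and a higher index violates (\ref{tame.def}.2). So this case does not occur.
\end{say}

\begin{say}[$cD/3$]
The cubic $t^3+\phi_3$ has nonreal roots on a general line through $(y:z:t)=(0:0:1)$. Apply (\ref{trigonal}) with $t$ as the distinguished variable. The equation is not totally real, and the thick component is the main one. So all horns are spheres, and we only need to show that $L$ is not thick.

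Suppose that it is. The first paragraph of the $cD$ case of (\ref{links}) does not use the genus of the link. It gives a loop divisor of discrepancy 1 on the cover, and hence a loop divisor $F$ of $L$ with $a(F,Z)=1$. By (\ref{orient}.2), $M$ is not orientable.

The weights $w=\frac13(3,2,2,4)$ have leading form $x^2+\phi_3$ and discrepancy $\frac23$. Both halves of a transversal arc are tangent to the same ray, on which $\phi_3<0$ and $t=0$. So $F_w$ is a loop divisor of $L$, and $E=F_w$ by (\ref{gate}.2). Then $F\neq E$. By (\ref{gate}.1) and (\ref{horn}),
$$
1=a(F,Y)+\tfrac23\ord_FE\geq\tfrac23+\tfrac23\cdot\tfrac23,
$$
which is impossible.
\end{say}

\begin{say}[$cAx/4$]
Suppose that $L$ is not a sphere. By (\ref{start}) and (\ref{forms}), $\tilde L$ is the whole link of the real form $\tilde Z=(x^2-y^2+g(z^2,t)=0)$. So $L$, and therefore $M$, is nonorientable. The number $k=\mult g(u,t)$ is odd. If $k=1$, then $g(z^2,t)$ has one real branch and $\tilde L$ is a sphere. So $k\geq 3$.

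On $\tilde Z/\frac12(1,1,1,0)$ use the coordinates $(x+y,x-y,z,t)$ and the weights
$$
\tfrac12(1,2k-1,1,2)\quad\mbox{and}\quad\tfrac12(3,2k-3,1,2).
$$
Both divisors have smooth real points and discrepancy $\frac12$. They are unramified over $Z$, since $Z$ is terminal. Their transversal arcs have $\kappa=\frac12$ in $Z$, so the sign of $\sigma$ does not change along them. Thus both give loop divisors of $L$. These are distinct, because the residual group action only interchanges the first two weights. By (\ref{gate}.2) both are equal to $E$, a contradiction.
\end{say}

This completes the proof of (\ref{tame.thm}), and of (\ref{main}).\qed

\section{Connected Summands}

Let $\mu$ be a M\"obius band in a 3-manifold which is orientable along the center of $\mu$. The {\it topological flop} along $\mu$ is the Dehn surgery along the center for which $\partial\mu$ is the new meridian \cite[3.5]{Ko02}. In \cite{Ko02} it is realized by an algebraic flop, at the cost of projectivity. We keep projectivity, at the cost of an extra summand.

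\begin{prop}\label{antiflip}
Let $Z$ be a smooth projective 3-fold which is rational over $\R$, and let $N$ be a topological flop of $Z(\R)$. Then there are a smooth projective real 3-fold $X$ and a sequence of MMP steps $X\map Z$ over $\R$ such that $X(\R)\sim N\,\#\,W$ for some $W$.
\end{prop}

Proof. By \cite[4.1]{Ko02}, there are a smooth real curve $\PP^1\cong C\subset Z$ with $(K_Z\cdot C)\leq 0$ and a real subbundle $\OO(-1)$ of its normal bundle which represents the given M\"obius band. The quotient bundle has odd degree $2r-1\geq -1$, by orientability. As in \cite[5.1, 5.3]{Ko02}, choose a smooth real curve without real points which meets $C$ in exactly $r+1$ conjugate pairs of points, in the direction of the subbundle. Let $Z_1$ be its blow up. There the normal bundle of $C$ is an extension of $\OO(-3)$ by $\OO(-1)$, which splits.

Next we make $C$ contractible. Let $A$ be very ample on $Z_1$, with $I_C(A)$ generated by global sections. Perturbing a sum of squares, we find a real member of $|2A|$ which meets $C$ transversally in $k=2(A\cdot C)$ nonreal points. Let $Z_2$ be the blow up of these points, with exceptional divisor $G$. Then $Z_2(\R)=Z(\R)$. The linear system $|2A-G|$ is base point free and has degree 0 on $C$. It is positive on the curves in $G$. It is also positive on every other curve except $C$, since $|A-G|$ has no base points outside $C$. So it defines a morphism $h:Z_2\to\bar Z$ to a normal projective variety which contracts only $C$. The normal bundle of $C$ is now
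$$
{\mathcal N}=\OO(-a)\oplus\OO(-b),\qquad a=k+1,\quad b=k+3.
$$
The numbers $a,b\geq 3$ are odd and coprime.

As in \cite{Gr62}, a neighborhood of $C$ can be linearized. Indeed, $R^1h_*\OO_{Z_2}=0$, so $\OO_C(1)$ extends to a real line bundle ${\mathcal L}$ on an analytic neighborhood. We have $H^1(S^j{\mathcal N}^*(1))=0$ for $j\geq 1$, and $H^1(S^j{\mathcal N}^*\otimes{\mathcal N})=0$ for $j\geq 2$. So the coordinates of $C$ lift to real sections $y_1,y_2$ of ${\mathcal L}$, and the two fiber coordinates of ${\mathcal N}$ lift to real sections $x_1,x_2$ of ${\mathcal L}^{-a},{\mathcal L}^{-b}$ vanishing on $C$. Let ${\mathbb G}_m$ act on $(x_1,x_2,y_1,y_2)$ with weights $(-a,-b,1,1)$, and set
$$
T^+=\{(y_1,y_2)\neq 0\}/{\mathbb G}_m,\qquad T^-=\{(x_1,x_2)\neq 0\}/{\mathbb G}_m.
$$
Our sections identify a neighborhood of $C$ with a neighborhood of the zero section of $T^+$.

Both $T^\pm$ are small modifications of the affine quotient, and $-K_{T^-}$ is relatively ample. Hence $\bigoplus_{m\geq 0}\OO_{\bar Z}(-mK_{\bar Z})$ is finitely generated. Its Proj is a projective real 3-fold $Z^-$, obtained from $Z_2$ by replacing $T^+$ with $T^-$. Since $a,b$ are coprime, $Z^-$ has just two singular points. Since they are odd, $T^-(\R)$ is the quotient of $(\R^2\setminus\{0\})\times\R^2$ by $\R^*$. This is an open solid torus with meridian disc $(x_2=0)$. In $T^+(\R)$ the same equation defines our M\"obius band. So $Z^-(\R)\sim N$.

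Let $X\to Z^-$ be a projective resolution of the two singular points. It changes the real locus only inside two balls. As $X$ is rational, $X(\R)$ is connected, and so $X(\R)\sim N\,\#\,W$.

Finally, run the MMP for $X$ over $\bar Z$. Since $(K_{Z_2}\cdot C)=a+b-2>0$, the relative canonical model is $Z_2$. The relative minimal model maps to $Z_2$ crepantly. As $Z_2$ is smooth, this map is an isomorphism. The blow downs $Z_2\to Z_1\to Z$ are again composites of MMP steps.\qed

\begin{say}[Proof of (\ref{summand})]
We use the theorem of Benedetti and Marin \cite{BM92} in the form given in \cite[2.6, 3.9]{Ko02}. It says that every compact connected 3-manifold is obtained by topological flops either from an iterated blow up of $S^3$ at points and simple closed curves, or from one particular torus bundle, which has $H_1=\Z$. Topological flops preserve homology with $\Z/2$ coefficients \cite[2.4]{Ko02}. After replacing $N$ with $N\,\#\,\R\PP^3\,\#\,\R\PP^3$, we are therefore in the first case.

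In the real locus of a smooth projective rational 3-fold, every simple closed curve is isotopic to the real part of a smooth rational curve \cite[4.1]{Ko02}. So the iterated blow up of $S^3$ is the real locus of an iterated blow up of the quadric along smooth real centers. Now apply (\ref{antiflip}) once for each topological flop. Each time, we first move the M\"obius band off the balls where the earlier extra summands are attached. The resulting $X$ has the required properties.\qed
\end{say}

\end{document}
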